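# Finite orbits of rank two monodromies of non-orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite and the bounded orbits of the mapping class group on the $PSL(2,\mathbb C)$ and $SL(2,\mathbb C)$ character varieties of all non-orientable surfaces of finite type. If the Euler characteristic is at most $-2$ and no puncture has central monodromy, then a Zariski dense representation never has a finite orbit, and it has a bounded orbit only if it is unitary. The finite orbits with infinite image are listed explicitly. They occur only in genus at most three. The proof reduces a tuple of matrices to one on the three-holed projective plane, compares the overlapping four-holed spheres of that surface, and excludes real tuples by a maximum principle for areas of hyperbolic triangles.

## 1 Introduction

Let $N=N_{g,n}$ be a sphere with $g\ge1$ crosscaps and $n\ge0$ punctures, and put $m=g+n=2-\chi(N)$. Consider a representation
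$$\rho:\pi_1(N)\to G=PSL(2,\mathbb C).$$
A standard system of generators of $\pi_1(N)$ has one loop around each puncture and one loop through each crosscap, in any order. Their images $e_1,\dots,e_m$ satisfy
$$b_1b_2\cdots b_m=1,$$
where $b_i=b(e_i)$ equals $e_i$ for a puncture and $e_i^2$ for a crosscap.

**Def:** The list $(e_1,\dots,e_m)$ is a *tuple* of $\rho$. Its entries are called *punctures* and *crosscaps*. □

Other tuples of $\rho$ are obtained by cyclic rotation and by two moves on neighbouring entries. The *exchange* is
$$(e,f)\mapsto\big(b(e)\,f\,b(e)^{-1},\;e\big)\qquad\text{or}\qquad(e,f)\mapsto\big(f,\;b(f)^{-1}e\,b(f)\big).$$
The *slide* of $e$ through a crosscap $a$ is
$$(a,e)\mapsto\big(a\,e^{-1}a^{-1},\;a\,b(e)\big).$$
Here the first new entry is of the same kind as $e$, and the second is a crosscap.

The mapping class group acts on the characters $\gamma\mapsto\operatorname{tr}^2\rho(\gamma)$. Every character comes from a completely reducible representation, unique up to conjugation [7], so we consider only such representations.

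**Def:** The orbit of $\rho$ is *finite* if it contains finitely many characters. It is *bounded* if these characters are uniformly bounded at each $\gamma$. We call $\rho$ *dense* if its image is Zariski dense in $G$. □

A puncture with trivial monodromy can be filled in without changing the problem. **We assume throughout that all punctures have non-trivial monodromy.** A representation into $SL(2,\mathbb C)$ has a finite or bounded orbit exactly when its projection to $G$ does, so that case is included.

For orientable surfaces the finite orbits are known [1, 3, 10, 11, 18]. Dense ones exist on spheres with four, five and six punctures, where they give algebraic solutions of the Painlevé VI and Garnier equations. The goal of this paper is the classification for non-orientable surfaces. Its main part is the following statement.

**Theorem 1.** *Let $\chi(N)\le-2$ and let $\rho$ be dense. Then the orbit of $\rho$ is infinite. It is bounded if and only if $\rho$ is conjugate into $PSU(2)$.*

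Sections 2–7 prove this theorem. Section 8 treats the remaining representations and surfaces, and Section 9 gives the complete list.

## 2 Tame and wild elements

We treat finite and bounded orbits together. Put $\Lambda=\mathbb Q$ for finite orbits and $\Lambda=\mathbb R$ for bounded ones.

**Def:** The *exponent* $\theta(x)$ of $x\in G$ is given by $\operatorname{tr}x=\pm2\cos\pi\theta(x)$. It is defined up to sign and modulo $1$. The element $x$ is *tame* if $\theta(x)\in\Lambda$, and *wild* otherwise. □

A wild element has infinite order, and its centralizer is a maximal torus $T$. The tame elements of $T$ form a subgroup. The maximal proper algebraic subgroups containing $T$ are the two Borel subgroups $H_+,H_-$ and the normalizer $H_0$ of $T$. Any two of them intersect in $T$.

We often use the following fact: if $a^2\ne1$, then $a$ and $a^2$ have the same fixed points on $\mathbb P^1$.

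Choose some entries of a tuple and multiply them in their order, taking each as $e_i$ or as $b_i$. The product is represented by a simple closed curve. Let $j$ be the number of crosscaps taken to the first power.

* If $j=0$, the curve is separating. After exchanges, each of its sides is generated by entries.
* If $j>0$ is even, the curve is two-sided and non-separating.
* If $j$ is odd, the curve is one-sided. It is a crosscap of another tuple unless $j=g\ge3$.

**Lemma 1.** *Let $\rho$ be dense with a finite (bounded) orbit, and let $c$ be a two-sided simple closed curve with wild image. Then $c$ is separating, and the group of one of its sides maps into the torus $T$ containing $\rho(c)$.*

**Proof:** For $h\in T$ let $\rho_h$ be the bending of $\rho$ along $c$ by $h$. For $h=\rho(c)^k$ this is the image of $\rho$ under the $k$-th power of the Dehn twist. The function $h\mapsto\operatorname{tr}^2\rho_h(\gamma)$ is a Laurent polynomial. It takes finitely many (bounded) values on the powers of a wild element, so it is constant. Hence every $\rho_h$ is conjugate to $\rho$, and the derivative of this family is a coboundary.

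This means that the adjoint local system has a flat section on $N\setminus c$ whose jump across $c$ is a non-zero element of $\operatorname{Lie}T$. On both banks of $c$ the section commutes with $\rho(c)$, so it lies in $\operatorname{Lie}T$.

If $c$ is non-separating, the section spans a line invariant under the whole group, which contradicts density. If $c$ is separating, the section is non-zero on one side, and the group of that side centralizes it. □

## 3 The list of orbits for the four-holed sphere

We need the following known result. Let $M_1M_2M_3M_4=1$ in $SL(2,\mathbb C)$. Assume that this tuple is irreducible, that no $M_i$ is scalar, that some $M_i$ is wild, and that the braid group orbit is finite (bounded). Then the tuple appears in Table 1, up to braid moves, reversal with inversion, and an even number of sign changes.

**Table 1.** Here $s=2\cos\pi u$ and $t=2\cos\pi v$. Every listed trace is attained in each class of curves concerned.

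| Row | Traces of $M_1,M_2,M_3,M_4$ | Curves separating $\{1,3\}$ from $\{2,4\}$ | The other two classes of curves |
|---|---|---|---|
| I | $s,\ 0,\ t,\ 0$ | $2\cos\pi(u\pm v)$ | $0$ |
| II | $s,\ t,\ s,\ -t$ | $s^2-2,\ \ 2-t^2$ | $0$ |
| III | $s,\ s^2-2,\ s,\ -1$ | $1$ | $0,\ \ 2\cos3\pi u$ |
| IV | $s,\ s,\ s,\ -2\cos3\pi u$ | $1,\ \ -2\cos4\pi u$ | $1,\ \ -2\cos4\pi u$ |
| V | $s,\ s,\ s,\ 0$ | $1,\ \ s^2-2$ | $1,\ \ s^2-2$ |

In row I the tuple is dihedral: $M_1,M_3$ are diagonal and $M_2,M_4$ are antidiagonal.

For finite orbits this is the classification of Lisovyy and Tykhyy [11, Theorem 1]. The five rows are rows 3–7 of Table 1 in [18]. Rows 1 and 2 of that table are reducible or contain a scalar, and all later rows have rational exponents.

An infinite bounded orbit comes from an $SU(2)$ tuple for some choice of the boundary traces, by Cantat and Loray [4, Theorem C]. The other choices differ by Okamoto transformations, which preserve real exponents. So such an orbit has no wild $M_i$.

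## 4 Reduction of tuples

**Def:** A *reduction* is one of two operations. The first replaces two neighbouring punctures by their product, as in [18]. The second replaces a crosscap $a$ by a puncture $a^2$. □

Both operations restrict $\rho$ to a subsurface. We want to perform them without creating trivial punctures and without losing density. The two lemmas of this section make no assumption on the orbit.

**Lemma 2.** *If $\rho$ is dense and $m\ge4$, then $\rho$ has a tuple with all $b_i\ne1$. If some tuple has a wild entry, this one can be chosen with a wild entry too.*

**Proof:** Choose a tuple with the largest number of non-trivial $b_i$, among those with a wild entry if there are any. Let $B=\langle b_1,\dots,b_m\rangle$. Suppose that some crosscap $a$ has $a^2=1$, and rotate it to the first place.

For $i<j$ we can bring $e_i,e_j$ next to $a$ by conjugating other entries, and then slide them through $a$. This replaces $a$ by $ab_i$, and then by $ab_ib_j$. The other entries are only conjugated or inverted.

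By maximality, $(ab_i)^2=(ab_ib_j)^2=1$. So conjugation by $a$ inverts $b_i$, $b_j$ and $b_ib_j$. Hence $B$ is abelian, and every crosscap with trivial square normalizes it.

**Case 1:** $B\ne1$ lies in a torus or a one-dimensional unipotent group $Z$. Every entry with $b_i\neq1$ lies in $Z$, and the other entries normalize $Z$. So $\rho$ is not dense.

**Case 2:** $B$ is a Klein four-group. A square root of a non-trivial element of $B$ normalizes $B$. So all entries normalize $B$, and the image is finite.

**Case 3:** $B=1$. Then $n=0$, $g\ge4$, and all crosscaps of all tuples have trivial square. Thus $e_i^2=(e_ie_je_k)^2=1$ for distinct $i,j,k$, which gives $e_ie_je_k=e_ke_je_i$. Therefore the elements $e_ie_1$ commute with each other. They generate a subgroup of index at most two, so $\rho$ is not dense.

Each case contradicts density. □

**Lemma 3.** *Let $\rho$ be dense, let $m\ge4$, and let some tuple have a wild entry. Then moves and reductions lead to a dense tuple with one crosscap, three non-trivial punctures and a wild entry.*

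**Proof:** Start from a tuple given by Lemma 2. Let $e$ be a wild entry and $T$ its torus. A group containing $b(e)$ is dense if and only if it lies in none of $H_+,H_-,H_0$.

*Step 1: reduction to one crosscap.* The group $B=\langle b_i\rangle$ does not lie in $H_\pm$, since otherwise all entries would. If $B\subset H_0$, choose a crosscap $a\notin H_0$. Otherwise choose any crosscap $a$. Replace all other crosscaps by their squares. The new tuple is dense, has a wild entry, and has $m-1\ge3$ non-trivial punctures.

*Step 2: removal of one puncture, when there are at least four.* Again denote a wild entry by $e$. Call an element *generic* if it lies outside $H_+\cup H_-\cup H_0$.

By density, either some entry is generic, or two entries lie in different sets among $H_+\setminus T$, $H_-\setminus T$, $H_0\setminus T$. In the second case their product is generic: it has two non-zero off-diagonal elements and a non-zero diagonal element. Let $W$ be the set of these one or two entries. Then $b(e)$ and $W$ generate a dense group.

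**Case 1:** $W$ consists of two punctures. One of the two cyclic intervals between them does not contain $e$. Move its entries out of the way, conjugating only them, and multiply the two punctures. The product is generic and $e$ is unchanged.

**Case 2:** $W$ contains at most one puncture. Then there are two punctures $x,y$ outside $W\cup\{e\}$. Bring $y$ next to $x$, conjugating only $y$. If $xy\ne1$, multiply them.

Suppose that $y=x^{-1}$. The pair $(x,x^{-1})$ passes any entry with no change to the pair or the entry. It can also be conjugated by any entry, or its inverse, with no change to that entry. For a puncture this is done by two exchanges. For a crosscap it is done by two slides:
$$(a,x,x^{-1})\mapsto(ax^{-1}a^{-1},\;axa^{-1},\;a).$$
Since $W\not\subset H_0$, we may therefore assume that $x\notin T$.

Put $b=b(e)$ and make two exchanges:
$$(x,x^{-1},e)\mapsto(xex^{-1},\;x,\;b^{-1}x^{-1}b).$$
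Replace the last two entries by $z=xb^{-1}x^{-1}b$. This is non-trivial because $x\notin T$. The new group contains $W$ and $(xbx^{-1})z=b$, so it is dense. The entry $xex^{-1}$ is wild.

Repeating Step 2 proves the lemma. □

## 5 The three-holed projective plane

**Lemma 4.** *Let $\rho$ have a finite (bounded) orbit. Let $P\subset N$ be a three-holed projective plane whose group has dense image and whose boundary curves $p_1,p_2,p_3$ have non-trivial images. Then the $p_i$ and all one-sided simple curves of $P$ are tame.*

**Proof:** For a one-sided curve $a\subset P$, the complement $S_a$ is a four-holed sphere with boundary $a^2,p_1,p_2,p_3$. Its mapping classes extend to $N$, so its orbit is finite (bounded).

Call $a$ *degenerate* if $a^2=1$ in $G$. By Lemma 2, non-degenerate curves exist. If $a$ is non-degenerate, then $S_a$ is irreducible, because $a$ and $a^2$ have the same fixed points. If $S_a$ belongs to row I, then $a^2$ is not $M_1$ or $M_3$, because otherwise $P$ would be dihedral.

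Suppose that the lemma fails. If some $a$ is wild, then $S_a$ belongs to one of rows II–V, and there some $p_i$ is wild too. So in all cases some $p_i$ is wild. Hence $S_a$ appears in Table 1 for every non-degenerate $a$.

A curve $c\subset S_a$ has *index* $i$ if it separates $a^2$ and $p_i$ from the other two holes. In a suitable tuple $c=a^2p_i$. The one-sided curve $a'=ap_i$ is called the *neighbour* of $a$ along $c$. It is disjoint from $c$, and $c$ has index $i$ in $S_{a'}$ as well. For lifts to $SL(2,\mathbb C)$,
$$\operatorname{tr}a\cdot\operatorname{tr}a'=\operatorname{tr}(a^2p_i)+\operatorname{tr}p_i.\tag{1}$$
If $a'$ is degenerate, then $\theta(c)=\theta(p_i)$.

*Step 1: every $a$ is tame.* Suppose that $a^2$ is wild, with exponent $\varphi$. Table 1 gives a curve $c=a^2p_i$ for which $a^2$ and $p_i$ have a common eigenvector. Their eigenvalues on it are $\pm e^{i\pi\varphi}$ and $\pm e^{i\pi\kappa\varphi}$, where, for a suitable representative $\varphi$:

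| Row | II | III | III | IV | IV | V |
|---|---|---|---|---|---|---|
| $\varphi$ | $u$ or $v$ | $u$ | $2u$ | $u$ | $3u$ | $u$ |
| $\theta(c)$ | $2\varphi$ | $3u$ | $3u$ | $4u$ | $4u$ | $2u$ |
| $\kappa$ | $1$ | $2$ | $1/2$ | $3$ | $1/3$ | $1$ |

This vector is also an eigenvector of $a$. Hence $(a')^2$ has exponent $(1+2\kappa)\varphi$, which is again wild. Iterating, we obtain infinitely many exponents that are distinct in the rational vector space $\mathbb C/\Lambda$, even up to sign.

But in Table 1 a wild exponent of $a^2$ is always $\theta(p_i)$, $2\theta(p_i)$ or $3\theta(p_i)$ for some $i$. This is a contradiction.

*Step 2: the remaining types.* Only four possibilities are left for a non-degenerate $a$. In each of them $u$ is not in $\Lambda$.

| Case | Row | Exponents of $p_1,p_2,p_3$ | $\operatorname{tr}^2a$ | Traces of curves of index 1, up to sign |
|---|---|---|---|---|
| 1 | I | $u,\ v,\ 1/2$ | $2$ | $0$ |
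| 2 | III | $u,\ u,\ 2u$ | $1$ or $3$ | $0,\ s^3-3s$ |
| 3 | V | $u,\ u,\ u$ | $2$ | $1,\ s^2-2$ |
| 4 | II | $u,\ u,\ v$ with $v\in\Lambda$, $v\ne1/2$ | $2\pm t$ | $0$ |

Row II with $v=1/2$ is part of row I. The exponents of the $p_i$ determine the case, so all non-degenerate curves belong to the same case.

No curve of index 1 has exponent $u$. Thus the neighbour along such a curve is non-degenerate. If $\lambda$ is the trace of the curve, (1) gives
$$(s\pm\lambda)^2=\operatorname{tr}^2a\cdot\operatorname{tr}^2a'.\tag{2}$$

**Case 1.** Equation (2) gives $s^2=4$, so $p_1$ is tame.

**Case 2.** The value $\lambda=0$ gives $s^2\in\{1,3,9\}$. Since $p_1$ is wild, $s=\pm3$. The other value is then $\lambda=\pm18$, and the left side of (2) exceeds $9$.

**Case 3.** The value $\lambda=1$ gives $s\in\{\pm1,\pm3\}$, so $s=\pm3$. The other value is then $\lambda=7$, and the left side of (2) exceeds $4$.

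**Case 4.** By the symmetries of row II we may assume that $p_3$ lifts to $M_2$ and that $a^2=\epsilon M_4$ with $\epsilon=\pm1$. Put $\alpha=\operatorname{tr}^2a=2-\epsilon t$. This is a real number, and every non-degenerate one-sided curve has squared trace $\alpha$ or $4-\alpha$.

By (2), $s^2$ equals $\alpha^2$ or $4-t^2$. The second value makes $p_1$ tame. So $s^2=\alpha^2$, and $\alpha\ne0$.

Now take a curve of index 3 with trace $s^2-2$. It is wild, so the neighbour $a'$ along it is non-degenerate. By (1),
$$\operatorname{tr}a\cdot\operatorname{tr}a'=\epsilon(s^2-2)+t=\epsilon(\alpha^2-\alpha).$$
Hence $\alpha(\alpha-1)^2$ equals $\alpha$ or $4-\alpha$. The first equation gives $\alpha=2$. The second is $(\alpha-2)(\alpha^2+2)=0$ and also gives $\alpha=2$. So $s^2=4$ and $p_1$ is tame.

All four cases are contradictory. □

## 6 Real tuples

In this section the matrices lie in $PSL(2,\mathbb R)$, and fixed points are taken in the closed hyperbolic disc.

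A non-trivial, non-hyperbolic element $x$ has exactly one fixed point. Let $\tau(x)\in[0,\pi]$ be half of its counterclockwise rotation angle. For a parabolic element it is $0$ or $\pi$, according to the direction. Thus $\tau(x^{-1})=\pi-\tau(x)$.

We also write $\tau$ for the translation number on the universal covering group, normalized to be $\pi$ on the generator of the centre. The *natural lift* of $x$ is the lift with translation number $\tau(x)$.

**Def:** If $x$, $y$ and $xy$ are non-hyperbolic, put
$$\operatorname{vol}(x,y)=\tau(\tilde x\tilde y)-\tau(\tilde x)-\tau(\tilde y).$$
This is independent of the lifts and continuous in $x,y$. □

If $x$ and $y$ have a common fixed point, then $\operatorname{vol}(x,y)=0$.

Otherwise write $x=r_1r_0$ and $y=r_0r_2$, where $r_0$ is the reflection in the line through the two fixed points. The three mirrors bound a triangle. Its angles at these points are either $\tau(x),\tau(y)$ or $\pi-\tau(x),\pi-\tau(y)$, and $\operatorname{vol}(x,y)$ is its signed area. In particular
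$$\operatorname{sign}\operatorname{vol}(x,y)=\operatorname{sign}\big(\pi-\tau(x)-\tau(y)\big)\ne0.\tag{3}$$
If the sign is positive, then $\tau(xy)=\tau(x)+\tau(y)+\operatorname{vol}(x,y)$.

**Lemma 5.** *Let $xyzt=1$, and let no simple closed curve of the four-holed sphere have hyperbolic image. Then $\operatorname{vol}(x,y)$ and $\operatorname{vol}(z,t)$ do not have opposite signs.*

**Proof:** The sum $V=\operatorname{vol}(x,y)+\operatorname{vol}(z,t)$ equals $\tau(\tilde x\tilde y\tilde z\tilde t)$ minus the four individual translation numbers. So it is constant on the braid orbit. Put
$$D=|\operatorname{vol}(x,y)-\operatorname{vol}(z,t)|.$$
The signs are opposite exactly when $D>|V|$. Suppose that this happens.

*Step 1: we may assume that $D$ is maximal.* Take a sequence in the orbit along which $D$ tends to its supremum. After rotating the tuples, we have $\operatorname{vol}(x,y)>0>\operatorname{vol}(z,t)$.

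The areas of the triangles of $(x,y)$ are bounded below. So after conjugation and passing to a subsequence, these triangles converge to a non-degenerate triangle, and $(x,y)$ converges to an irreducible pair.

The limits of $1,x,y,xy$ span the matrix algebra, and the traces of $z,xz,yz,xyz$ are bounded. Hence a subsequence of the $z$ converges too. The limit tuple satisfies the hypothesis of the lemma and maximizes $D$ on its own orbit. We work with this tuple.

*Step 2: coordinates.* Put $c=xy$ and $y_k=c^kyc^{-k}$. The tuples $(c^kxc^{-k},y_k,z,t)$ belong to the orbit, so $y_kz$ is non-hyperbolic for all $k$.

Neither $y$ nor $z$ fixes the fixed point of $c$. If $c$ were parabolic, $\operatorname{tr}(y_kz)$ would therefore be a quadratic polynomial in $k$ with non-zero leading coefficient. So $c$ is elliptic, and we take
$$c=\operatorname{diag}(e^{i\gamma},e^{-i\gamma})\in SU(1,1),\qquad0<\gamma<\pi.$$

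Put $x_1=t^{-1}$ and $y_1=z^{-1}$. Then $c=xy=x_1y_1$, and both pairs have positive volume. So for each pair the product of the natural lifts is the natural lift of $c$.

The upper left element of a natural lift has positive imaginary part and real part $\cos\tau$. For $x,y,x_1,y_1$ these elements therefore have the form
$$Re^{i\varphi},\quad Re^{i\psi},\quad R_1e^{i\varphi_1},\quad R_1e^{i\psi_1},$$
where $R,R_1>1$, the four angles are positive, and $\varphi+\psi=\varphi_1+\psi_1=\gamma$.

Put $\eta=\psi-\psi_1=\varphi_1-\varphi$. The mean value over $k$ of $\frac12\operatorname{tr}(y_ky_1^{-1})$ is $RR_1\cos\eta$, and some $k$ gives at least this value. The mean lies in $[-1,1]$, so $\eta\ne0$.

Passing to the mirror tuple $(t^{-1},z^{-1},y^{-1},x^{-1})$ interchanges the two pairs and preserves the values of $D$. So we may assume that $\eta>0$.

*Step 3: an inequality.* On the interval of those $\alpha\in(0,\pi)$ with $|R\cos\alpha|\le1$, define
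$$f_R(\alpha)=\alpha-\arccos(R\cos\alpha).$$
This function is strictly decreasing, because $R^2\sin^2\alpha>1-R^2\cos^2\alpha$. It satisfies $f_R(\pi-\alpha)=-f_R(\alpha)$ and $f_R(\alpha)\le\alpha$. With $\eta'=\eta-f_R(\eta)$ we have
$$f_{RR_1}(\eta)=f_R(\eta)+f_{R_1}(\eta').$$

Since $\eta<\psi$, we have $f_R(\eta)>f_R(\psi)$. Since $\eta<\pi-\varphi$, we have $f_R(\eta)\ge-f_R(\varphi)\ge-\varphi$, and so $\eta'\le\eta+\varphi=\varphi_1$. Therefore
$$f_{RR_1}(\eta)>f_R(\psi)+f_{R_1}(\varphi_1).\tag{4}$$

*Step 4: the contradiction.* Choose $k$ as in Step 2, and put $\delta=\tau(\tilde y_k\tilde y_1^{-1})$ for the natural lifts. A natural lift moves each point of the line by an amount in $[0,\pi]$, so $|\delta|\le\pi$. Also $\cos\delta\ge RR_1\cos\eta$. Hence $\delta\le\eta-f_{RR_1}(\eta)$.

We have $\tau(y)=\psi-f_R(\psi)$, $\tau(x_1)=\varphi_1-f_{R_1}(\varphi_1)$ and $\eta+\gamma=\psi+\varphi_1$. So by (4),
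$$\begin{aligned}\operatorname{vol}(y_k,z)-\operatorname{vol}(z,t)&=\delta+\gamma-\tau(y)-\tau(x_1)\\&\le f_R(\psi)+f_{R_1}(\varphi_1)-f_{RR_1}(\eta)<0.\end{aligned}$$
Thus the tuple $(t,c^kxc^{-k},y_k,z)$ has a larger value of $D$, which is impossible. □

**Lemma 6.** *In the setting of Lemma 5, let $x,y,z$ be non-trivial, and let*
$$\tau(x)+\tau(y)\ge\pi,\qquad\tau(x)+\tau(z)\ge\pi,\qquad\tau(y)+\tau(z)\le\pi.$$
*Then $x,y,z$ have a common fixed point.*

**Proof:** Suppose that $V\ge0$. By Lemma 5, no neighbouring pair in the orbit has negative volume. By (3), each of the pairs $(x,y)$ and $(x,z)$ has a common fixed point.

Suppose that $V<0$. Then no neighbouring pair has positive volume. So each of the pairs $(y,z)$ and $(xyx^{-1},z)$ has a common fixed point, and $x$ fixes that point too. □

**Lemma 7.** *Let $m\ge4$ and let $\rho$ be dense with values in $PSL(2,\mathbb R)$. Then in some tuple of $\rho$ an ordered product of some of the $b_i$ is hyperbolic.*

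**Proof:** Suppose not. Take a tuple from Lemma 2 and replace all crosscaps but one by their squares. We get a crosscap $a$ and $k\ge3$ non-trivial punctures. They have no common fixed point, and no two-sided simple curve of this subsurface has hyperbolic image.

A slide replaces $\tau(p)$ by $\pi-\tau(p)$. So we can reach a tuple $(a,p_4,\dots,p_k,x,y,z)$ with
$$\tau(x)=\pi-\alpha_1,\quad\tau(y)=\alpha_2,\quad\tau(z)=\alpha_3,\qquad0\le\alpha_1\le\alpha_2\le\alpha_3\le\pi/2.$$
By Lemma 6, $x,y,z$ have a common fixed point $o$.

**Case 1:** $k\ge4$. Let $p$ be any other puncture. Exchanges give a tuple containing $x,y,p^{-1}zp$ in succession. By Lemma 6, $p^{-1}zp$ fixes $o$, so $p$ fixes $o$.

Now slide $p_4$ through $a$ and repeat the argument. It shows that $ap_4^{-1}a^{-1}$ fixes $o$. Hence $a$ fixes $o$, a contradiction.

**Case 2:** $k=3$. The element $a^2$ fixes $o$ and $a$ does not. So $a^2=1$ and $xyz=1$.

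If $o$ is an interior point, then $\alpha_1>0$. The sum $\tau(x)+\tau(y)+\tau(z)$ then lies strictly between $\pi$ and $2\pi$, which contradicts $xyz=1$.

If $o$ is on the boundary, all $\alpha_i$ vanish. Since $a^2=1$, we can place $a$ before $y$ without changing any entry, and then slide $y$. We obtain the puncture $y'=ay^{-1}a^{-1}$, with $\tau(y')=\pi$ and fixed point $a(o)\ne o$. The product $y'z$ is non-hyperbolic and $\tau(y')+\tau(z)=\pi$. This contradicts (3). □

## 7 Proof of Theorem 1

Unitary representations have bounded orbits. Conversely, let $\rho$ be dense with a finite (bounded) orbit, and let $m\ge4$.

*Step 1: tameness.* By Lemmas 3 and 4, all entries of all tuples are tame. By Lemma 1, all two-sided non-separating curves are tame.

Every ordered product of some of the $b_i$ is tame as well. Otherwise Lemma 1 would express it as a product of tame elements of one torus.

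By the description of simple curves in Section 2, all products $e_ie_j$ and $e_ie_je_k$ with $i<j<k$ are therefore tame. The only possible exception is the product of the three crosscaps when $g=3$.

*Step 2: the traces are real.* Lift the entries to $SL(2,\mathbb C)$ and let $v_i$ be the traceless parts of the lifts. The numbers $\operatorname{tr}(v_iv_j)$ are real. So are the numbers $\operatorname{tr}(v_iv_jv_k)$, apart from the possible exception.

In the exceptional case number the crosscaps $1,2,3$. The form $\operatorname{tr}(v_iv_jv_k)$ is alternating, so we may assume that $v_1,v_2,v_3$ form a basis. There is a puncture, and its traceless part $v_4\ne0$ is a real combination of this basis. Hence some $\operatorname{tr}(v_iv_jv_4)$ is a non-zero real multiple of $\operatorname{tr}(v_1v_2v_3)$. So the latter is real too.

The traces of ordered products of at most three generators generate all traces over $\mathbb Q$ (see [1, §2.2]). Thus all traces are real, and the lifted group is conjugate into $SU(2)$ or $SL(2,\mathbb R)$ [14]. Lemma 7 and Step 1 exclude the second possibility. This proves the statement about bounded orbits.

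*Step 3: finite orbits.* Now $\Lambda=\mathbb Q$, so the traces of the $e_i$ and the $e_ie_j$ are algebraic integers. The traces of triple products are algebraic over these. Hence the lifted group can be conjugated into $SL(2,K)$ for a number field $K$.

At each finite place of $K$, the generators and their pairwise products have fixed points in the Bruhat–Tits tree. So the whole group has one [17, I.6.5]. Thus all traces are integers of $K$.

Every Galois conjugate of $\rho$ is dense and has a finite orbit, so it is unitary by Step 2. Therefore all conjugates of all traces have absolute value at most $2$. Only finitely many integers of $K$ have this property. But the trace takes infinitely many values on a dense subgroup. This contradiction proves Theorem 1. □

## 8 Dihedral tuples and small surfaces

A completely reducible representation that is neither dense nor finite is conjugate into the group $H_0$ of maps $z\mapsto\lambda z^{\pm1}$. Let $\varepsilon:\pi_1(N)\to\{\pm1\}$ record the exponent of $z$, and let $w$ be the orientation character. Let $k$ be the number of punctures with $\varepsilon=-1$. This number is even. Put
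$$d=\begin{cases}g-1,&\varepsilon\in\{1,w\},\\g-2+k,&\text{otherwise.}\end{cases}$$
By an Euler characteristic count, $d$ is the dimension of the space $H^1_{\rm par}\subset H^1(N,\mathbb Q_\varepsilon)$ of classes that vanish at the punctures.

**Lemma 8.** *Let the image of $\rho$ lie in $H_0$ and be infinite (not relatively compact). The orbit is finite (bounded) if and only if either $d=0$, or $d=1$ and all punctures are tame.*

**Proof:** Let $A\cong\mathbb C/\Lambda$ be the quotient of $\mathbb C^*$ by its tame elements. Then $\rho$ defines an affine action $y\mapsto\varepsilon(\gamma)y+\nu(\gamma)$ on $A$, with a non-zero class $[\nu]\in H^1(N,A_\varepsilon)$.

The orbit of $\rho$ is finite (bounded) exactly when the orbit of $[\nu]$ under the stabilizer of $\varepsilon$ is so. In the finite case this uses the fact that a finitely generated subgroup of $\mathbb C^*$ has finite torsion.

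*Sufficiency.* A subgroup of finite index changes $[\nu]$ only by elements of $H^1_{\rm par}\otimes A$. This settles $d=0$. If $d=1$ and the punctures are tame, then $[\nu]\in H^1_{\rm par}\otimes A$. The group preserves a lattice in the line $H^1_{\rm par}$, so it acts on it by $\pm1$.

*Necessity.* Call a two-sided simple curve $c$ with $\varepsilon(c)=1$ *active* in the following cases:

* $\varepsilon=1$ and $c$ is non-separating;
* $\varepsilon$ is non-trivial on every component of $N\setminus c$.

The $j$-th power of the twist about $c$ adds $j\,\nu(c)\,\kappa_c$ to $[\nu]$, where the class $\kappa_c$ counts crossings of $c$ with signs. For an active curve no flat section on $N\setminus c$ jumps across $c$, so $\kappa_c\ne0$. Hence $\nu(c)=0$ for every active $c$.

If $k\ge2$, we use slides to make $\varepsilon=-1$ on all crosscaps, and we call the punctures with $\varepsilon=-1$ $p_1,\dots,p_k$. In all cases we order the crosscaps $a_1,\dots,a_g$ so that $\varepsilon=-1$ exactly on the first $l$ of them.

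If $d\ge1$, there is an active curve:

* $a_1a_2$, if $\varepsilon=1$;
* $p_1p_2$, if $k\ge2$;
* $a_1^2$, if $k=0$ and $l\ge2$;
* $a_2a_3$, if $k=0$ and $l=1$.

This curve remains active when pushed across any puncture with $\varepsilon=1$. So $\nu$ vanishes on those punctures, and all punctures are tame. We fill in the punctures with $\varepsilon=1$.

It remains to show that for $d\ge2$ the affine action has a fixed point, which contradicts $[\nu]\ne0$.

**Case 1:** $\varepsilon=1$. Then $g\ge3$, and $\nu(a_i)+\nu(a_j)=0$ for all $i\ne j$. So $\nu=0$.

**Case 2:** $k\ge2$. All entries act as reflections. The curves $p_ip_j$ and $a_ia_j$ are active. So the punctures have a common centre, and so do the crosscaps.

Since $d\ge2$, we have $g\ge2$ or $k\ge4$. Hence the curve $(a_1p_1^{-1}a_1^{-1})p_2$, obtained by a slide, is active too. So the two centres coincide.

**Case 3:** $k=0$ and $l=1$. Then $g\ge4$. The curves $a_ia_j$ with $i,j>1$ are active, so $a_2,\dots,a_g$ act trivially. The centre of $a_1$ is fixed.

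**Case 4:** $k=0$ and $l\ge2$. The curves $a_1^2a_j^2$ with $j>l$ are active, so these $a_j$ act trivially. If $l\ge3$, the curves $a_ia_j$ with $i,j\le l$ are active, and all centres coincide.

If $l=2$, then $g\ge4$. The curve $a_1a_2a_3a_4$ is active, because $\varepsilon$ differs from the parity of intersection with it. So the two centres coincide. □

Dense representations do not exist for $\chi(N)\ge0$. This leaves the three surfaces with $\chi(N)=-1$. Their mapping class groups are known [2, 9].

* For $N_{1,2}$ the group is finite.
* For $N_{2,1}$ the twist about $c=a_1a_2$ generates a subgroup of finite index.
* For $N_{3,0}$ write $\pi_1=\langle x,y,a\mid[x,y]=a^2\rangle$. The mapping classes of the one-holed torus with group $\langle x,y\rangle$ form a subgroup of finite index.

**Lemma 9.** *Let $\rho$ be dense. On $N_{2,1}$ its orbit is finite (bounded) if and only if $c$ has finite order (is elliptic). On $N_{3,0}$ its orbit is finite (bounded) if and only if the image of $\langle x,y\rangle$ is finite (relatively compact).*

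**Proof:** Sufficiency is clear from the description of the groups.

On $N_{2,1}$ the curve $c$ is tame by Lemma 1. It is not parabolic, since then $\operatorname{tr}(a_1c^j)$ would be a non-constant linear function of $j$.

On $N_{3,0}$ the elements $x,y,xy$ are tame by Lemma 1. Suppose first that $\langle x,y\rangle$ is irreducible. By [1, Theorems B and C], an irreducible representation of the one-holed torus with a finite (bounded) orbit is finite (unitary) or dihedral. In the dihedral case the rotation subgroup is generated by one of $x,y,xy$, so the image is again finite (relatively compact).

Suppose now that $\langle x,y\rangle$ is reducible. Then $a^2=[x,y]=1$, since otherwise $a$ would have the same fixed point. If $x,y$ lie in a torus, tameness finishes the proof.

Otherwise $x,y$ are unipotent, say with $x\ne1$. The element $a$ does not fix their fixed point, so $\operatorname{tr}(ayx^j)$ is unbounded. But these traces occur along the orbit of the twist about $x$. □

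## 9 List of finite orbits

Theorem 1 and Lemmas 8 and 9 give the classification.

**Theorem 2.** *Let $\rho:\pi_1(N_{g,n})\to PSL(2,\mathbb C)$ be completely reducible, with non-trivial monodromy at all punctures. Its orbit is finite if and only if it belongs, up to conjugation, to Table 2. The bounded orbits are given by the same table, with "finite" replaced by "relatively compact" and "of finite order" replaced by "elliptic".*

**Table 2.**

| Type | Surface | Image | Conditions |
|---|---|---|---|
| A | any | finite | none |
| B | $g=1$ | in $H_0$ | $k=0$ |
| C | $g=2$ | in $H_0$ | $k=0$ and $\varepsilon\ne1,w$ |
| D | $g=1$ | in $H_0$ | $k=2$; all punctures of finite order |
| E | $g=2$ | in $H_0$ | $\varepsilon\in\{1,w\}$; all punctures of finite order |
| F | $g=3$ | in $H_0$ | $k=0$ and $\varepsilon\ne1,w$; all punctures of finite order |
| G | $N_{1,2}$ | dense | none |
| H | $N_{2,1}$ | dense | $a_1a_2$ of finite order |
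| K | $N_{3,0}$ | dense | the one-holed torus has finite image |

In particular, for $g\ge4$ the orbit is finite exactly when the image is finite, and bounded exactly when the representation is unitary.

For $N_{1,3}$ the character variety with boundary traces $x,y,z$ is the quartic threefold
$$\begin{aligned}a^2+b^2+c^2+d^2+abcd={}&x(ab+cd)+y(ad+bc)+z(ac+bd)\\&+4-x^2-y^2-z^2-xyz.\end{aligned}$$
Up to finite index, the group acts by the four Vieta involutions [8, 12]. For $x,y,z\ne\pm2$, Theorem 2 says that their finite orbits come only from finite groups and from types B and D.

## 10 Discussion

The orientable classification is due to several groups of authors.

* Lisovyy and Tykhyy [11] treated the sphere with four punctures, and Tykhyy [18] the sphere with five.
* Lam, Landesman and Litt [10] and Bronstein and Maret [3] completed genus zero.
* Biswas, Gupta, Mj and Whang [1] treated positive genus.

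For non-orientable surfaces, Palesi [15] proved ergodicity on $SU(2)$ character varieties when $\chi\le-2$. Huang and Norbury [8] and Maloni and Palesi [12] studied the dynamics on the quartic above. We know of no earlier classification of finite or bounded orbits for these surfaces.

The orientable results do not give Theorem 1 by restriction, because for $g\le2$ all orientable subsurfaces are planar. Planar surfaces carry dense finite orbits, and also the bounded non-unitary orbits of Deroin and Tholozan [5]. Lemmas 4 and 7 show that none of them is compatible with sliding a puncture through a crosscap.

Several techniques used here are not new. The analysis of Dehn twists in Lemma 1 and the Galois argument in Section 7 follow [1, 16]. Moving a pair with trivial product is the device of Conway and Parker, see [6]. The volume of a pair is the relative Euler class used in [5].

For elliptic monodromy, Lemma 5 follows from a theorem of Maret [13], whose proof uses [4, 11]. The direct proof given here also allows parabolic and trivial elements, which we need.

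The only computer-assisted input is the classification [11], used through Table 1. We have not divided the representations with finite image into individual orbits. Triangular representations are considered only through their characters.

## Conclusions

The finite and the bounded mapping class group orbits on rank two character varieties have been classified for all non-orientable surfaces of finite type. Once the punctures with central monodromy are filled in, Zariski dense finite orbits exist only on the three surfaces of Euler characteristic $-1$.
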